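# Unitaries without extreme points: a short proof of the Akemann–Weaver theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Weaver proved that a norm-one element $x$ of a C\*-algebra is unitary if and only if the functionals that norm $x$ span the dual space. They proved the same for the predual of a von Neumann algebra. Their proof rests on Kadison's description of the extreme points of the unit ball and on Sakai's theorem that an extreme point forces a unit. We replace both theorems, and the estimate that follows them, by one application of the Cauchy–Schwarz inequality in two dimensions. Both directions are proved from first principles, and no unit is assumed.

## 1. The theorem and earlier proofs

Let $A$ be a complex C\*-algebra, not necessarily unital, acting faithfully on a Hilbert space $H$. We write $I$ for the identity operator on $H$, which need not lie in $A$. Inner products are linear in the first variable. If $A$ is a von Neumann algebra on $H$, its predual $A_*$ is, as usual, the space of functionals
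$$
a\mapsto\sum_n\langle a\xi_n,\eta_n\rangle,\qquad \sum_n\big(\|\xi_n\|^2+\|\eta_n\|^2\big)<\infty .
$$

**Theorem 1.** *Let $A$ be a C\*-algebra and $E=A^*$, or let $A$ be a von Neumann algebra and $E=A_*$. Let $x\in A$ with $\|x\|=1$, and put*
$$
S=\{f\in E: f(x)=\|f\|=1\}.
$$
*The following are equivalent.*

* (a) *$A$ has a unit and $x$ is unitary.*
* (b) *$S$ spans $E$.*
* (c) *$S$ separates the points of $A$.*

The span in (b) is algebraic, with no closure taken. The equivalence of (a) and (b) is the main result of Akemann and Weaver [AW, Theorems 2 and 3].

### Earlier work

For unital $A$ and $E=A^*$, the characterization by (c) goes back to Bohnenblust and Karlin [BK, 4.1]. See also [P, 9.5.16]. Rodríguez-Palacios [R] revisited the theorem and extended it to JB\*-triples (see also [CR, Theorem 4.2.24]).

The implication (a)⇒(b) amounts to the classical fact that states span the dual and normal states span the predual. Moore [Mo] and Magajna [Ma], respectively, extended these two facts to unital Banach algebras.

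The substance of the theorem is the converse. Its proof in [AW] has four steps.

1. The hypothesis makes $x$ an extreme point of the unit ball.
2. By Sakai's theorem [S, 1.6.1], $A$ therefore has a unit.
3. By Kadison's theorem [K, Theorem 1], $x$ is a partial isometry.
4. The projection $p=1-x^*x$ satisfies $\|x+tp\|^2\le 1+|t|^2$. This forces every $f\in S$ to vanish at $p$, so $p=0$. Likewise $1-xx^*=0$.

This is the simplest earlier proof I know. To my knowledge the other treatments also pass through the description of extreme points. My detailed comparison is with [AW]; for [BK], [P], [R] and [CR] I rely on recollection and on the accounts in [CP] and [HN].

### What is new

The contribution is the proof. We show that steps 1–3 can be deleted, because an estimate like that of step 4 holds for *every* contraction $x$ when $p$ is replaced by
$$
y=a-ax^*x,\qquad a\in A,\quad \|a\|\le1 .
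$$
The estimate does not require $x^*x$ to be a projection, which removes Kadison's theorem. The elements $y$ lie in $A$ whether or not $A$ has a unit, and their vanishing says that $x^*x$ is a unit. This removes Sakai's theorem.

## 2. Proof of Theorem 1

### (c) ⇒ (a)

Fix $a\in A$ with $\|a\|\le1$. Put $d=I-x^*x$ and $y=ad=a-ax^*x\in A$. Since $0\le d\le I$, we have $y^*y\le d^2\le d$. That is,
$$
\|x\xi\|^2+\|y\xi\|^2\le1\qquad\text{for every unit vector }\xi\in H. \tag{1}
$$
Let $f\in S$ and $c=\overline{f(y)}$. By (1) and Cauchy–Schwarz in $\mathbb R^2$,
$$
1+|c|^2=f(x+cy)\le\|x+cy\|\le\sup_{\|\xi\|=1}\big(\|x\xi\|+|c|\,\|y\xi\|\big)\le\sqrt{1+|c|^2}. \tag{2}
$$
Hence $c=0$. Since $S$ separates points, $y=0$.

Thus $ax^*x=a$ for all $a\in A$. Taking adjoints shows that $x^*x$ is a two-sided unit of $A$. The same argument, applied to $x^*$ and the functionals $a\mapsto\overline{f(a^*)}$ for $f\in S$, shows that $xx^*$ is also the unit. ∎

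### (b) ⇒ (c)

The space $E$ separates the points of $A$, and hence so does any set that spans it. ∎

### (a) ⇒ (b)

Akemann and Weaver deduce this from the quoted fact that the (normal) states span $E$. We could do the same. To keep the proof self-contained, we give the standard polarization argument instead.

Replacing $H$ by the range of the unit of $A$, we may assume that $x$ is a unitary operator on $H$. Put $\omega_{\xi,\eta}(a)=\langle a\xi,x\eta\rangle$. Then $\omega_{\zeta,\zeta}(x)=\|\omega_{\zeta,\zeta}\|=\|\zeta\|^2$, and polarization gives
$$
\omega_{\xi,\eta}=\sum_{k=0}^3 i^k\,\omega_{\zeta_k,\zeta_k},\qquad \zeta_k=\tfrac12(\xi+i^k\eta). \tag{3}
$$

*The case $E=A_*$.* Since $x$ is unitary, each $f\in E$ has the form $\sum_n\omega_{\xi_n,\eta_n}$ with square-summable sequences $(\xi_n)$ and $(\eta_n)$. Applying (3) termwise gives $f=\sum_{k=0}^3i^kg_k$, where $g_k=\sum_n\omega_{\zeta_{k,n},\zeta_{k,n}}\in E$. Moreover,
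$$
\|g_k\|\le\sum_n\|\zeta_{k,n}\|^2=g_k(x).
$$
So each $g_k$ is a nonnegative multiple of an element of $S$.

*The case $E=A^*$.* The set $S=\{f:\|f\|\le1,\ f(x)=1\}$ is convex and weak\* compact. Hence so are
$$
P=\{tf:0\le t\le1,\ f\in S\}\qquad\text{and}\qquad K=P+iP-P-iP .
$$
By (3), $K$ contains $\omega_{\xi,\eta}$ for all unit vectors $\xi,\eta$. Therefore $\sup_{g\in K}\operatorname{Re}g(a)\ge\|a\|$ for every $a\in A$.

If $f\in A^*\setminus K$, Hahn–Banach separation gives $a\in A$ with
$$
\operatorname{Re}f(a)>\sup_{g\in K}\operatorname{Re}g(a)\ge\|a\|,
$$
so $\|f\|>1$. Thus the unit ball of $A^*$ lies in $K\subset\operatorname{span}S$. ∎

## 3. Comparison and credit

| Task | Proof in [AW] | Proof above |
|---|---|---|
| $x$ is an extreme point | separate argument | not needed |
| $A$ has a unit | Sakai's theorem | read off from $y=0$ |
| $x$ is a partial isometry | Kadison's theorem | not needed |
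| $S$ annihilates the defect | norm estimate, then choice of a phase and a parameter | line (2) |
| $S$ spans $E$ for unitary $x$ | decomposition into states, quoted | proved from (3) |

The whole of (c)⇒(a) is about as long as step 4 of the earlier proof, and it quotes no result about C\*-algebras beyond their realization as operators. It does not even need spectral theory, since (1) also follows from the algebraic identity
$$
I-x^*x-y^*y=x^*(I-xx^*)x+d\,(I-a^*a)\,d ,
$$
whose right side is positive because $x^*$ and $a$ are contractions. The direction (a)⇒(b) uses only polarization, Banach–Alaoglu and Hahn–Banach.

The ingredients have precedents.

* Playing linear growth of $f$ against the bound $\sqrt{1+|t|^2}$ is the classical device used in step 4 of [AW].
* Inequality (1) says that the column with entries $x,y$ is a contraction. Norms of such columns characterize unitaries in a lemma of R. Smith, mentioned in the introduction of [AW], and in Blecher and Neal [BN, Theorem 2.1].
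* The identity $f(ax^*x)=f(a)$ for $f\in S$ is not new as a fact. It can be derived from the polar decomposition of $f$ in the bidual and the GNS construction. For partial isometries it follows from [FR, Proposition 1]. Line (2) obtains it for an arbitrary norm-one $x$ without that machinery.

## 4. Partial isometries

This section is independent of the proof above. The test element $a-ax^*x$, with $a=x$, also shortens the proof of the companion result [AW, Theorem 1]. We follow the outline in [AW], with this element replacing the polar decomposition and the auxiliary continuous function used there.

**Theorem 2** (Akemann–Weaver). *Let $A$ be a C\*-algebra and let $x\in A$ with $\|x\|=1$. Put*
$$
\begin{aligned}
X_1&=\{y\in A:\ \|x+ty\|=\|x-ty\|=1\text{ for some }t>0\},\\
X_2&=\{y\in A:\ \|x+by\|=\max(1,\|by\|)\text{ for all }b\in\mathbb C\}.
\end{aligned}
$$
*Then $x$ is a partial isometry if and only if $X_1=X_2$.*

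*Proof.* Taking $b=\pm t$ with $t>0$ small shows that $X_2\subset X_1$ always holds.

Suppose that $x$ is a partial isometry, and put $p=x^*x$ and $q=xx^*$. Let $y\in X_1$. Averaging the two inequalities $(x\pm ty)^*(x\pm ty)\le I$ gives $t^2y^*y\le I-p$, so $yp=0$. Likewise $qy=0$. Hence $x+by$ is the direct sum of $x:pH\to qH$ and $by:(I-p)H\to(I-q)H$. Its norm is $\max(1,\|by\|)$, so $y\in X_2$.

Conversely, suppose that $X_1=X_2$, and put $y=x-xx^*x$. Let $\sigma\subset[0,1]$ be the spectrum of $|x|=(x^*x)^{1/2}$, and note that $1\in\sigma$. For every real polynomial $r$,
$$
\|x\,r(|x|)\|=\big\||x|\,r(|x|)\big\|=\max_{s\in\sigma}|s\,r(s)| .
$$
So $\|x+\frac12y\|$ and $\|x-\frac12y\|$ are the maxima over $\sigma$ of $\frac12(3s-s^3)$ and $\frac12(s+s^3)$. Both functions increase from $0$ to $1$ on $[0,1]$. Hence $y\in X_1=X_2$.

If $y\ne0$, choose $s\in\sigma$ with $s-s^3=\|y\|$, and put $b=1/\|y\|$. Then $s>0$ and
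$$
1=\|x+by\|\ge s+b(s-s^3)=s+1,
$$
a contradiction. So $x=xx^*x$, which means that $x$ is a partial isometry. ∎
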